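\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\title{\bfseries Subtree Counts and Their Optimal Rate of Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a simple graph $G$ of order $n$, let $s_k(G)$ count its $k$-vertex subtrees, and put $q_k=s_k(G)/s_k(K_n)$, so that $q_2$ is the edge density. The sequence $(q_k)$ was recently shown to be nonincreasing. We determine how fast it must decrease: for all $k$ above an absolute constant and all graphs of order $n>k$,
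\[
 q_{k+1}\le\max\{1/2,\sqrt{q_2}\}\,q_k .
\]
The factor is best possible at every edge density. With $1/2$ replaced by an absolute constant less than $1$, the inequality holds for every $k$. It follows that the mean subtree order of $G$ falls short of that of $K_n$ by at least a constant times $1-q_2$. The proof uses transfer currents and an entropy inequality to show that a counterexample is close to a clique with isolated vertices, and then treats such graphs exactly.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph of order $n$, and let $s_k(G)$ be the number of its \emph{subtrees} with $k$ vertices, that is, of its $k$-vertex subgraphs that are trees. We consider the normalized counts and the mean subtree order
\[
 q_k=q_k(G)=\frac{s_k(G)}{s_k(K_n)},\qquad
 \mu(G)=\frac{\sum_k k\,s_k(G)}{\sum_k s_k(G)} .
\]

Chin, Gordon, MacPhee, and Vincent \cite{CGMV} conjectured that adding an edge to a connected graph increases $\mu$. Cameron and Mol \cite{CM} found counterexamples, which left open whether $K_n$ maximizes $\mu$. Chen, Jin, Li, and Ma \cite[Thm.~5.1]{CJLM} answered this question by proving
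\begin{equation}\label{eq:old}
 q_{k+1}\le q_k\qquad(1\le k<n).
\end{equation}
These inequalities were proposed by Cambie, Jooken, and Wagner, whose revised paper \cite[Section~3]{CJW} also proves them. Both proofs use a coupling of Cayley trees due to Lyons, Peled, and Schramm \cite{LPS}, which builds on work of Luczak and Winkler \cite{LW}. Neither says how much is lost at each step when edges are missing.

The effect of the edge density on a single subgraph count is a classical subject. Ahlswede and Katona \cite{AK} maximized $s_3$ for given order and size, and Reiher and Wagner \cite{RW} treated larger stars asymptotically. Gerbner, Nagy, Patk\'os, and Vizer \cite{GNPV} showed that a clique with isolated vertices asymptotically maximizes the number of copies of any fixed graph, above a density that depends on that graph. At the other end of the sequence, Wagner and Wang \cite{WW} proved a Poisson law for the nearly spanning subtrees of graphs of linear minimum degree.

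Our principal result, Theorem~\ref{thm:main}, is the sharp form of \eqref{eq:old} in terms of the edge density $q_2$. There are absolute constants $c_0<1$ and $k_0$ such that every graph satisfies
\begin{align}
 q_{k+1}&\le\max\{c_0,\sqrt{q_2}\}\,q_k&&(1\le k<n),\label{eq:all}\\
 q_{k+1}&\le\max\{1/2,\sqrt{q_2}\}\,q_k&&(k_0\le k<n).\label{eq:large}
\end{align}
There is no error term, and $k$ may be of any size relative to $n$. For every noncomplete graph, \eqref{eq:all} improves each step of \eqref{eq:old}. The factor in \eqref{eq:large} is optimal at every density: a clique with isolated vertices approaches $\sqrt{q_2}$, and two cliques joined by a path approach $1/2$. Some lower bound on $k$ is needed, because \eqref{eq:large} fails for $k=2$. We do not compute $c_0$ or $k_0$.

The proof starts from the probability that a vertex is a leaf of a uniform spanning tree. We show that a large connected graph $H$ with $\sum_v1/\deg v$ large has last ratio at most $1/2$. For the remaining graphs the leaf probabilities obey an asymptotic formula. Applied to the induced subgraphs of a counterexample, this formula produces a vertex weighting of large entropy, which forces the graph to be close to a clique with isolated vertices. Near such a graph, we show that each added or deleted edge works in favor of the inequality.

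We use standard facts on electrical networks from \cite[Chaps.~2 and~4]{LP}. The coupling in Section~\ref{sec:coupling} follows the recursive method of \cite{LW}; we include it because we need full support. Comparing edge resistances with inverse degrees is an idea of Coppersmith, Feige, and Shearer \cite{CFS}. The leaf formula in Lemma~\ref{lem:leaf} is a quantitative version of one found by Hladk\'y, Nachmias, and Tran \cite{HNT} for dense graphs.

\section{Weighted Vertex Sets and Notation}

Let $V=V(G)$ and $1\le k<n$. We identify a set $X\subseteq V$ with the subgraph it induces. Let $\tau(X)$ be its number of spanning trees and $p(X)$ its edge density, and put
\[
 w(X)=\tau(X)/|X|^{|X|-2}\in[0,1].
\]
We write $d(x)$ for the degree in $G$, and $d(x,X)$ and $\bar d(x,X)$ for the numbers of neighbors and nonneighbors of $x$ in $X-x$. Put $\delta_x(X)=d(x,X)/k$. A bar over a density denotes its complement, as in $\bar\delta=1-\delta$. The symbol $\av$ denotes a uniform average, and $e(X,Y)$ counts the edges between disjoint sets.

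For a $k$-set $A$, let $p_0,p_1,p_2$ be the edge densities inside $A$, between $A$ and $V\setminus A$, and inside $V\setminus A$. Then
\begin{equation}\label{eq:split}
 \binom n2q_2=\binom k2p_0+k(n-k)p_1+\binom{n-k}2p_2 .
\end{equation}
For a connected graph $H$ of order $k+1$ with degrees $d_v$, put $\delta_v=d_v/k$ and
\[
 \lambda_v=\frac{\tau(H-v)}{\tau(H)},\qquad
 \theta_v=\frac{w(H-v)}{w(H)},\qquad
 \lambda(H)=\sum_v\lambda_v,\qquad
 \theta(H)=\av_v\theta_v .
\]
Thus $\theta(H)=(1+1/k)^{k-2}\lambda(H)$. Let $\Sigma(H)=\sum_v1/d_v$, and let $\br(H)$ be the number of bridges.

\subsection*{Probabilistic and asymptotic conventions}

Under $P$ and $E$, the set $A$ is a uniform $k$-subset of $V$, the vertex $u$ is uniform outside $A$, and $B=A+u$. Hence $q_k=Ew(A)$ and $q_{k+1}=Ew(B)$, and $u$ is uniform in $B$ given $B$. Under $\PP$ and $\EE$, the set $A$ is instead chosen with probability proportional to $w(A)$. Our inequalities are trivial when $q_k=0$, so we assume $q_k>0$ and put $\rho=q_{k+1}/q_k$.

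Implied constants are absolute unless stated otherwise. The notation $o(\cdot)$ refers to a sequence of graphs and is uniform over the vertices and sets concerned.

\section{A Coupling with Full Support}\label{sec:coupling}

Let $\nu_k$ be the law of the shape of a uniform rooted labeled tree of order $k$.

\begin{lemma}[Growth at every vertex]\label{lem:grow}
There is a randomized rule for selecting a vertex of a rooted tree of order $k$, giving every vertex positive probability, such that attaching a leaf at the selected vertex turns $\nu_k$ into $\nu_{k+1}$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. For $k\ge2$, mark a uniform nonroot vertex and delete the first edge on the path from the root to it. This leaves two rooted trees: the root component, of order $I_k$, and the other one, of order $J_k$. Put $t_i=i^{i-1}/i!$. By Cayley's formula, the orders are $(i,j)$ with probability
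\[
 P_k(i,j)=\frac{t_i\,jt_j}{(k-1)t_k}\qquad(i+j=k),
\]
and the two shapes are then independent with laws $\nu_i$ and $\nu_j$. We have
\[
 \frac{P_{k+1}(i+1,j)}{P_k(i,j)}=\frac{(1+1/i)^{i-1}}{z},\qquad
 \frac{P_{k+1}(i,j+1)}{P_k(i,j)}=\frac{(1+1/j)^{j}}{z},
\]
where $z=\frac k{k-1}(1+\frac1k)^{k-1}>(1+\frac1{k-1})^{k-1}$. Both ratios are less than $1$. Summing gives
\[
 P(J_k\le j-1)<P(J_{k+1}\le j)<P(J_k\le j)\qquad(1\le j<k).
\]
In the quantile coupling, therefore, exactly one of the two orders increases by one, and each does so with positive conditional probability. Apply the rule inductively to the corresponding component.
\end{proof}

Label the grown tree by a uniform injection into $V$, as in \cite[Prop.~4.1]{CJLM}. We obtain a uniform rooted $k$-vertex subtree $T$ of $K_n$, a selected vertex $x\in T$, and a uniform vertex $u\notin T$, such that $T+xu$ is a uniform rooted subtree of order $k+1$.

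\begin{corollary}[Deleting one vertex]\label{cor:delete}
Let $H$ be connected of order $m\ge2$.
\begin{enumerate}
\item[(i)] $\theta(H)\ge1$, with strict inequality if $H$ is not complete.
\item[(ii)] For every vertex $o$, we have $\av_{v\ne o}w(H-v)\ge w(H)$.
\item[(iii)] If $H$ has a cut vertex, then $\theta(H)\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $n=m=k+1$. If $T+xu$ lies in $H$, then so does $T$. This gives $\theta(H)\ge1$ and, after conditioning on the root, (ii). A noncomplete $H$ has a noncut vertex $u$ with a nonneighbor $x$, namely an end of a diametral pair. Full support then makes (i) strict.

Part (ii) says that $\sum_{v\ne o}\lambda_v\ge f(m)$, where $f(t)=(1-1/t)^{t-2}$. The function $f$ is convex, because $\log f(t)=-1+\sum_{j\ge1}(\frac2j-\frac1{j+1})t^{-j}$. Split $H$ at a cut vertex $o$ into connected graphs of orders $m_1+m_2=m+1$ that share only $o$. Since $\tau$ is multiplicative over the two parts,
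\[
 \lambda(H)\ge f(m_1)+f(m_2)\ge2\Bigl(\frac{m-1}{m+1}\Bigr)^{(m-3)/2}\ge2\Bigl(1-\frac1m\Bigr)^{m-3}.\qedhere
\]
\end{proof}

\section{Leaves of a Uniform Spanning Tree}

In this section $H$ is connected of order $m=k+1\ge3$. Let $Q$ be the orthogonal projection of its edge space onto its cut space. The entry $Q(f,f)$ is the effective resistance between the ends of $f$. By the transfer current theorem \cite{BP}, the number of edges of a uniform spanning tree in an edge set $F$ has generating function $\det(I+(z-1)Q_F)$, where $Q_F$ is the principal submatrix on $F$. Shorting all vertices other than $x$ and $y$ gives, for $f=xy$,
\begin{equation}\label{eq:res}
 Q(f,f)\ge\frac{d_x+d_y-2}{d_xd_y-1}\ge\frac1{d_x}+\frac1{d_y}-\frac2{d_xd_y}.
\end{equation}

Let $Q_v$ be the submatrix on the edges at $v$, oriented away from $v$. It fixes the all-ones vector. Denote its other eigenvalues by $\xi_{v,i}$, where $1\le i<d_v$. The Laplacian eigenvalues of $H$ are at most $m$, so $Q_v\succeq(I+J)/m$, where $J$ is the all-ones matrix. Hence $1/m\le\xi_{v,i}\le1$. The probability that $v$ is a leaf is
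\begin{equation}\label{eq:ell}
 \ell_v=d_v\lambda_v=\prod_i(1-\xi_{v,i})\le(1-1/m)^{d_v-1}.
\end{equation}
Define $y_{v,i}\in[0,1]$ by $\xi_{v,i}=(1+ky_{v,i})/m$, and put
\[
 Y_v=\sum_iy_{v,i},\quad Z_v=\sum_iy_{v,i}^2,\quad
 \Pi_v=\prod_i(1-y_{v,i}),\quad g(\delta)=\delta(1+1/k)^{-k\bar\delta}.
\]
From \eqref{eq:ell} and $\sum_v\tr Q_v=2k$ we obtain
\begin{equation}\label{eq:basic}
 g(\delta_v)\theta_v=\Pi_v,\qquad 1-Y_v\le\Pi_v\le1,\qquad
 \sum_vY_v=\sum_v\bar\delta_v .
\end{equation}
In particular, $w(H)\ge g(\delta_v)w(H-v)$. We also note that $\ell_v\le\Pi_v\le e\ell_v$ and
\[
 1-2\bar\delta\le g(\delta)\le\min\{\delta,\,1/(1+2\bar\delta)\}.
\]

\begin{lemma}[Variance inequality]\label{lem:var}
We have
\begin{equation}\label{eq:var}
 \sum_{v,i}\xi_{v,i}(1-\xi_{v,i})\ge
 \sum_{v:\,d_v\ge2}\frac{\bigl(\sum_i(1-\xi_{v,i})\bigr)^2}{d_v(d_v-1)} .
\end{equation}
If all degrees are at least $2$, then the numbers
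\[
 F_v=Z_v+\frac{Y_v^2}{d_v(d_v-1)}-\frac{\bar\delta_v+2Y_v}{d_v}
\]
satisfy $\sum_vF_v\le0$. Moreover, $F_v\ge-2\Pi_v$ if $d_v=2$, and there are absolute constants $0<c\le1$ and $C$ such that
\begin{equation}\label{eq:F}
 d_vF_v\ge c(1+d_vZ_v)-C\Pi_v\qquad\text{if }d_v\ge3 .
\end{equation}
\end{lemma}

\begin{proof}
Since $Q^2=Q$, we have $\tr(Q_v-Q_v^2)=\sum_{f\ni v,\,f'\not\ni v}Q(f,f')^2$. For $f=vx$, keep only the edges $f'\ne f$ at $x$. With edges oriented away from $x$, these entries sum to $1-Q(f,f)$. If $d_x\ge2$, their squares thus sum to at least $(1-Q(f,f))^2/(d_x-1)$. Cauchy--Schwarz over the edges $f$ at $x$ now gives \eqref{eq:var}. In terms of the $y_{v,i}$, and by the last identity in \eqref{eq:basic}, it reads $\sum_v(F_v+Y_v/k)\le0$.

Drop the subscript $v$. If $d=2$, then $F\ge\frac12(3y_1+1)(y_1-1)\ge-2\Pi$. For $d\ge3$, note that $Y\le\sqrt{dZ}$. If $dZ\ge25$, then $dF\ge dZ-1-2\sqrt{dZ}\ge(1+dZ)/2$. If $dZ<25$ and $d\ge100$, then all $y_i\le1/2$, so $\Pi\ge4^{-Y}\ge4^{-5}$, while $dF\ge-11$. For $3\le d<100$ it suffices, by compactness, that $dZ+Y^2/(d-1)-1-2Y>0$ whenever some $y_i=1$. With $z=Y-1$, this expression is at least
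\[
 d-3-2z+\frac d{d-2}z^2+\frac{(1+z)^2}{d-1}.
\]
This exceeds $(1-z)^2$ for $d\ge4$, and it equals $\frac12-z+\frac72z^2>0$ for $d=3$.
\end{proof}

\begin{lemma}[Inverse degrees]\label{lem:inverse}
There is an absolute constant $C_0\ge1$ such that, if $\lambda(H)<0.9$, then $\Sigma(H)\le C_0(1+\br(H))$, and $\lambda_v\ge1/C_0$ for every noncut vertex $v$ of degree $2$.
\end{lemma}

\begin{proof}
A vertex of degree $1$ has $\lambda_v=1$, so there is none. Lemma~\ref{lem:var} and $\Pi_v\le ed_v\lambda_v$ give $\Sigma':=\sum_{d_v\ge3}1/d_v=O(1)$. At most $\br(H)$ cut vertices have degree $2$. Let $N$ be the number of noncut vertices of degree $2$, let $v$ be one of them, and let $f_0$ be an edge at $v$. Since $\tau(H-f_0)=\tau(H-v)$, we have $1/\lambda_v=1+R$, where $R$ is the resistance in $H-f_0$ between the ends of $f_0$.

For an edge $f=xy\ne f_0$, let $r_f\ge Q(f,f)$ be the resistance between its ends in $H-f_0$. Put $\eps_f=r_f-1/d_x-1/d_y$, with degrees taken in $H$. Foster's identity $\sum r_f=m-1$ gives $\sum\eps_f\le0$. If $d_x=2$, then $Q(f,f)=1-\lambda_x$, so $\eps_f\ge-\lambda_x$. If $d_x,d_y\ge3$, then $\eps_f\ge-d_x^{-2}-d_y^{-2}$ by \eqref{eq:res}. The positive parts therefore satisfy $\sum\eps_f^+\le2\lambda(H)+\Sigma'$.

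Let $\phi$ be the potential of a unit current in $H-f_0$ between the ends of $f_0$. By reciprocity and the maximum principle, $|\phi(x)-\phi(y)|\le r_{xy}$ on every edge. Take a path in $H-f_0$ between those ends. It lies on a cycle of $H$, so it contains no cut vertex of degree $2$. The intervals of radius $1/d_x$ about $\phi(x)$, for $x$ on the path, cover an interval of length $R$ up to a set of measure at most $\sum\eps_f^+$. Hence $R\le N+O(1)$, and $\lambda_v\ge1/(N+O(1))$. Summing over $v$ gives $0.9>N/(N+O(1))$, so $N=O(1)$.
\end{proof}

\begin{lemma}[Leaf probabilities]\label{lem:leaf}
Put $b_v=\sum_{x\sim v}1/d_x$, so that $\av_vb_v=1$. Then
\[
 \sum_v|\ell_v-e^{-b_v}|=O(\Sigma(H)).
\]
For all but $O(\Sigma(H))$ vertices $v$, the graph $H-v$ is connected and has the same bridges as $H$.
\end{lemma}

\begin{proof}
Let $t_v=\sum_i\xi_{v,i}$, so $\sum_vt_v=m-2$. By \eqref{eq:var},
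\[
 \sum_{v,i}\xi_{v,i}^2\le\sum_v\frac{1+2t_v}{d_v}
 \le\sum_v\frac{3+t_v^2/2}{d_v}\le3\Sigma(H)+\frac12\sum_{v,i}\xi_{v,i}^2 .
\]
Thus $\sum\xi_{v,i}^2\le6\Sigma(H)$. By \eqref{eq:res}, $t_v\ge b_v-2b_v/d_v$, and $\sum_vb_v/d_v\le\Sigma(H)$. As $\sum t_v\le\sum b_v$, this gives $\sum|t_v-b_v|\le4\Sigma(H)$. The first claim follows from $|\ell_v-e^{-t_v}|\le\sum_i\xi_{v,i}^2$.

At most $\Sigma(H)$ vertices have degree $1$. If another vertex $v$ violates the second claim, some edge cut consists of $d'$ edges at $v$, with $0<d'<d_v$, and at most one further edge. Subtract $d'/d_v$ times the star of $v$ from the vector of this cut. We obtain a vector $a$ in the cut space whose restriction $a'$ to the edges at $v$ has sum zero, with $|a'|^2\ge1/2$ and $|a|^2\le|a'|^2+1$. Then $\langle a',Qa'\rangle\ge|a'|^4/|a|^2\ge|a'|^2/3$, so some $\xi_{v,i}\ge1/3$. There are at most $54\Sigma(H)$ such vertices.
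\end{proof}

\begin{lemma}[Linear stability]\label{lem:linear}
Fix $0<\eta\le1$. If $k$ is large and $\theta(H)<2$, then
\[
 (1-\eta)\av_v(\delta_v\theta_v)+\eta\,\theta(H)\ge1+\bigl(\eta-O_\eta(1/k)\bigr)\bar p(H).
\]
\end{lemma}

\begin{proof}
Here $\lambda(H)<0.9$, and $H$ has no cut vertex by Corollary~\ref{cor:delete}. By Lemma~\ref{lem:inverse}, $\Pi_v$ is bounded below when $d_v=2$. After enlarging $C$, we may therefore use \eqref{eq:F} at every vertex. Put $J_v=(1-\eta)\delta_v\theta_v+\eta\theta_v$. We claim that
\[
 J_v+\frac{12}cF_v+Y_v\ge1+(1+\eta)\bar\delta_v-O_\eta\Bigl(\frac{\bar\delta_v+Y_v}k\Bigr).
\]
Averaging this proves the lemma, since $\av F_v\le0$ and $\av Y_v=\av\bar\delta_v=\bar p(H)$.

Suppose that $\delta_v\le\eta/384$. By \eqref{eq:F} and $J_v\ge\eta k\Pi_v/d_v$, the left side is at least $192\Pi_v+12Z_v+Y_v$ for large $k$. This is at least $3$, because $Y_v\ge3$, or some $y_{v,i}\ge1/2$, or $\Pi_v\ge4^{-3}$.

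Otherwise $(12/c)F_v\ge12Z_v-O_\eta((\bar\delta_v+Y_v)/k)$. This suffices if some $y_{v,i}\ge1/2$. If not, then $\log\Pi_v\ge-Y_v-Z_v$, and
\[
 J_v\ge\delta_v^{1-\eta}\theta_v=\Pi_v\delta_v^{-\eta}(1+1/k)^{k\bar\delta_v}
 \ge1-Y_v-Z_v+(1+\eta-1/k)\bar\delta_v.\qedhere
\]
\end{proof}

\section{An Entropy Inequality}

Here $\int$ denotes the average over a finite set, and a matrix acts by $(Wf)_u=\int W_{uv}f_v\,dv$.

\begin{lemma}[Entropy and edge density]\label{lem:entropy}
Let $W$ be symmetric with entries in $(0,1]$. Suppose that $r\ge0.499$ and that some $\pi\ge0$ with $\int\pi=1$ satisfies
\[
 \int\pi\log\frac{W\pi}\pi\ge\log r .
\]
Then $\iint W\ge r^2$. If $\iint W\le r^2+o(1)$ along a sequence, then $\iint|W-1_{K\times K}|=o(1)$ for a set $K$ of measure $r+o(1)$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ maximizes the integral and that $\log r$ is the maximum. Since $W>0$ and $-t\log t$ has infinite slope at $0$, the maximizer is positive. Put
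\[
 x=1/W\pi\ge1,\qquad s=1-W(\pi x),\qquad\Theta=xe^s .
\]
Let $E_\pi$ denote expectation over independent $u,v$ with density $\pi$. Then $E_\pi s=0$, and the Lagrange condition reads $\Theta=1/(r\pi)$. Since $E_\pi[W_{uv}x_ux_v]\le E_\pi[W_{uv}x_u^2]=E_\pi x$, we have $E_\pi[xs]\ge0$. Hence, for every $v$,
\begin{equation}\label{eq:sbound}
 1-s_v\le E_\pi x\le E_\pi[x(1+s)]\le E_\pi\Theta=1/r\le2.005 .
\end{equation}
Define $S_{uv}=2\Theta_u\Theta_v-x_u(1+2s_u)-x_v(1+2s_v)$. Then
\begin{equation}\label{eq:S}
 \tfrac12E_\pi[W_{uv}S_{uv}]=r^{-2}\iint W-1 .
\end{equation}
Call $v$ \emph{heavy} if $s_v<-2/5$, and \emph{light} otherwise.

\proofstep{Step 1: Two light ends.}
Put $z=s_u+s_v$. If $u,v$ are light, then $2e^z-1-2s_u\ge1+2s_v\ge1/5$, and symmetrically. Expanding $S_{uv}$ about $x_u=x_v=1$ gives
\begin{equation}\label{eq:light}
 S_{uv}\ge2(e^z-1-z)+(x_u-1)/5\ge0 .
\end{equation}

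\proofstep{Step 2: A heavy end.}
Let $v$ be heavy, and put $t=-s_v$ and $\beta=2e^{-2/5}-2e^{-t}\in[0,0.7]$. If $u$ is light, assign all of $S_{uv}$ to $v$. If $u$ is heavy, assign $\Theta_u\Theta_v+x_v(2t-1)$ to $v$; the remainder is the corresponding share of $u$. In both cases the share of $v$ is at least
\[
 x_v(2t-1)+x_u/5-\beta\Theta_u .
\]
For light $u$, this follows from $x_v\ge1$ and $2e^{s_u-2/5}\ge6/5+2s_u$. For heavy $u$, it follows from $e^{s_u}(e^{-t}+\beta)\ge e^{-1.405}>1/5$, by \eqref{eq:sbound}. Integrating against $W_{uv}\pi_u$, we find that $v$ receives at least
\[
 2t-1+\frac{1+t}5-2.005\beta\ge\Bigl(\frac{11}5t+4e^{-t}\Bigr)-\frac45-4e^{-2/5}-0.004>0.02 .
\]
Indeed, the bracket is at least $\frac{11}5(1+\log\frac{20}{11})>3.515$, while $4e^{-2/5}<2.682$. Together with Step~1, this shows that \eqref{eq:S} is nonnegative.

\proofstep{Step 3: Near equality.}
If \eqref{eq:S} is $o(1)$, the heavy points have $\pi$-probability $o(1)$. By \eqref{eq:sbound}, pairs with a heavy end then contribute $o(1)$ to $E_\pi[W_{uv}x_u]$. Now \eqref{eq:light} gives
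\[
 1-E_\pi W_{uv}=E_\pi[W_{uv}(x_u-1)]=o(1).
\]
Thus $W_{uv}\to1$ and $x\to1$ in $\pi$-probability. By \eqref{eq:light} again, $s_u+s_v\to0$ in probability, and hence $s\to0$ by independence. So $r\pi=1/\Theta=1+o(1)$ on a set $K$ of $\pi$-probability $1-o(1)$. This set has measure $r+o(1)$, and $\iint_{K\times K}W=r^2+o(1)$, as required.
\end{proof}

\section{The Structure of a Counterexample}

A sequence of graphs is \emph{$\alpha$-close} if its members differ in $o(n^2)$ pairs from a clique of order $(\alpha+o(1))n$ together with isolated vertices.

\begin{proposition}[Approximate structure]\label{prop:structure}
Consider a sequence with $k\to\infty$ and $\rho>\max\{1/2,\sqrt{q_2}\}$, in which $\rho\to\alpha$ and $k/n\to\kappa$. Then the sequence is $\alpha$-close, and $\kappa=0$ or $\alpha=1$.
\end{proposition}

\begin{proof}
Fix a large integer $M$ and put $\eps_M=1.1^{-M}$. Error terms may depend on $M$.

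\proofstep{Step 1: A cutoff.}
For connected $X$, define
\[
 h(X)=\max\{\br(X),\,\Sigma(X)/C_0-1\},\qquad
 \psi(X)=\min\{1,1.1^{h(X)-M}\}.
\]
Put $\psi=1$ on disconnected sets, and let $\chi=1-\psi$. Write $q_k^*=E[w(A)\chi(A)]$ and $q_{k+1}^*=E[w(B)\chi(B)]$.

If $B$ and $B-v$ are connected, then $h(B-v)\ge h(B)-1$. Moreover, $\br(B-v)\ge\br(B)$ unless $v$ has degree $1$. For connected $B$, consider $\Psi(B)=\av_v\theta_v\psi(B-v)$.

If $\lambda(B)\ge0.9$, then $\Psi(B)\ge\theta(B)\psi(B)/1.1\ge2.2\psi(B)$ for large $k$. If $\lambda(B)<0.9$, then $h(B)=\br(B)\le h(B-v)$ by Lemma~\ref{lem:inverse}. In that case either $B$ has a bridge, and $\Psi(B)\ge2\psi(B)$ by Corollary~\ref{cor:delete}(iii), or $\psi(B)=\eps_M$. Consequently,
\[
 q_k-q_k^*\ge2(q_{k+1}-q_{k+1}^*)+\frac{\eps_M}5E[w(B);\lambda(B)\ge0.9]-3\eps_Mq_{k+1}^* .
\]
Since $\rho>1/2$, this forces $q_{k+1}^*>0$. Multiplying by $\rho\in(1/2,1]$ gives
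\begin{equation}\label{eq:cutoff}
 \rho q_k^*+\frac{\eps_M}{10}E[w(B);\lambda(B)\ge0.9]\le(1+3\eps_M)q_{k+1}^* .
\end{equation}

Call a connected set $B$ \emph{relevant} if $\chi$ is positive on $B$ or on some $B-v$. A relevant set has $\Sigma(B)=O(1)$. If also $\lambda(B)<0.9$, then $h(B)$ is an integer less than $M$, so $\chi(B)\ge1/11$. Hence \eqref{eq:cutoff} yields
\begin{equation}\label{eq:relevant}
 E[w(B);B\text{ relevant}]=O(q_{k+1}^*).
\end{equation}

\proofstep{Step 2: An exchange identity.}
For connected $X$ and any $v\in V$, put
\[
 b_v(X)=\sum_{x\in X,\,x\sim v}\frac1{d(x,X)},\qquad
 \gamma_v(X)=\delta_v(X)e^{b_v(X)-1}.
\]
These quantities are bounded in terms of $\Sigma(X)$. Call a vertex $u$ of a relevant set $B$ \emph{ordinary} if $A=B-u$ is connected with the same bridges as $B$ and, with degrees taken in $B$,
\[
 |\ell_u-e^{-b_u(B)}|+\frac1{d_u}+\sum_{x\sim u}\frac1{d_x^2}\le k^{-1/2}.
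\]
By Lemma~\ref{lem:leaf}, all but $O(\sqrt k)$ vertices are ordinary. Deleting an ordinary vertex changes $\Sigma$, $\chi$, and every $\delta_v,b_v,\gamma_v$ by $o(1)$.

The identity $w(A)\delta_u(A)=(1+1/k)^{k-1}\ell_uw(B)$ shows that $w(A)\gamma_u(A)=(1+o(1))w(B)$ for ordinary $u$. It also shows that $w(A)\gamma_u(A)=O(w(B))$ whenever $\chi(A)>0$; here both sides vanish if $B$ is disconnected. By \eqref{eq:relevant}, it follows that
\begin{equation}\label{eq:exchange}
 E[w(A)\chi(A)\gamma_u(A)F(A,u)]=E[w(B)\chi(B)F(B,u)]+o(q_{k+1}^*)
\end{equation}
for every function $F(X,v)$ that is bounded in terms of $\Sigma(X)$ and changes by $o(1)$ when an ordinary vertex is deleted from $X$.

\proofstep{Step 3: The case $\kappa=1$.}
For relevant $B$, the inequalities of Cauchy--Schwarz and Jensen give
\[
 p(B)\av_u\bigl(\theta_u1_{u\text{ ordinary}}\bigr)\ge\bigl(\av_ue^{(1-b_u(B))/2}\bigr)^2-o(1)\ge1-o(1).
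\]
If $\kappa=1$, then $p(B)=q_2+o(1)$ for every $B$. Therefore $(q_2+o(1))q_k^*\ge(1-o(1))q_{k+1}^*$. By \eqref{eq:cutoff}, $q_2\ge\rho/(1+3\eps_M)-o(1)$. As $M$ is arbitrary and $q_2<\rho^2$, we obtain $\alpha=1$ and $q_2\to1$.

\proofstep{Step 4: The case $\kappa<1$.}
Let $E^*$ denote expectation with $A$ weighted by $w\chi$, and put $r(A)=\av_{v\notin A}\gamma_v(A)$. Taking $F=1$ in \eqref{eq:exchange} shows that $q_{k+1}^*=O(q_k^*)$ and
\[
 E^*r(A)\ge\rho/(1+3\eps_M)-o(1).
\]
Next let $f_v(X)$ be $\delta_v(X)$, or $b_v(X)$, or the indicator that $v$ is adjacent to a fixed vertex $z$. Put
\[
 \hat f(X)=\av_{x\in X}f_x(X),\qquad
 \Phi(X)=\av_{v\notin X}\gamma_v(X)\bigl(f_v(X)-\hat f(X)\bigr).
\]
Since $n-k\to\infty$, we may take $F(X,v)=\Phi(X)(f_v(X)-\hat f(X))$ in \eqref{eq:exchange}. The expectation on the right is zero. Hence $E^*\Phi(A)^2=o(1)$, uniformly in $z$.

We can thus choose $A$ with $\chi(A)>0$ and $r=r(A)\ge\rho/(1+3\eps_M)-o(1)$, such that $\Phi(A)^2=o(1)$ for the first two choices of $f$, and on average over $z$ for the third. On $V\setminus A$, let $W_0$ be the adjacency matrix and put $\pi=\gamma/r$. Then $\pi=O(1)$, $\int\pi=1$, and
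\[
 \int\pi b=1+o(1),\qquad\int\pi\delta=p_0+o(1),\qquad\int|W_0\pi-\delta|=o(1).
\]
Jensen's inequality gives
\[
 p_1=r\int\pi e^{1-b}\ge r-o(1),\qquad
 \frac1r\ge\int_{\pi>0}\frac{\pi e^{1-b}}\delta\ge\frac{1-o(1)}{p_0+o(1)}.
\]
Let $W=\max\{W_0,\eps\}$ entrywise, where $\eps\to0$ slowly. Since $\log(\delta/W\pi)\le|\delta-W_0\pi|/\eps$,
\[
 \int\pi\log\frac{W\pi}\pi\ge\int\pi\log\frac\delta\pi-o(1)=\log r-o(1).
\]

Finally let $M\to\infty$ slowly. Then $p_0,p_1\ge\alpha-o(1)$, and Lemma~\ref{lem:entropy} gives $p_2\ge\alpha^2-o(1)$. But $q_2\le\alpha^2+o(1)$. By \eqref{eq:split}, either $\alpha=1$ and $q_2\to1$, or $\kappa=0$ and $p_2\to\alpha^2$. In the second case the last part of Lemma~\ref{lem:entropy} shows that the sequence is $\alpha$-close.
\end{proof}

\section{Graphs Close to a Clique}

We now remove the error terms. There are three ranges of $k$.

\begin{proposition}[Linear orders]\label{prop:linear}
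If $k/n\to\kappa>0$, $k\to\infty$, and $q_2\to1$, then eventually $\rho\le\sqrt{q_2}$.
\end{proposition}

\begin{proof}
Every $(k+1)$-set $B$ has $\bar p(B)=o(1)$. Put $\partial(B)=\av_vw(B-v)-w(B)$, so that $E\partial(B)=(1-\rho)q_k$. We claim that both
\[
 \av_vw(B-v)\bar p(B-v)\qquad\text{and}\qquad\av_vw(B-v)\bar\delta_v(B)
\]
are at most $(1+o(1))\partial(B)$. This is clear for disconnected $B$. For connected $B$, it suffices to show that
\[
 \bar p(B)\le(1+o(1))(\theta(B)-1),\qquad1-\av_v(\delta_v\theta_v)\le o(1)(\theta(B)-1).
\]
If $\theta(B)\ge2$, both hold because $\av(\delta_v\theta_v)\ge1-\bar p(B)$ by \eqref{eq:basic}. Otherwise use Lemma~\ref{lem:linear}, first with $\eta=1$ and then with arbitrarily small $\eta$. Averaging the claim gives
\begin{equation}\label{eq:p01}
 \EE\bar p_0,\ \EE\bar p_1\le(1+o(1))(1-\rho).
\end{equation}

At most $\bar q_2^{\,2/3}n$ vertices have more than $\bar q_2^{\,1/3}n$ nonneighbors. Thus all but an $o(1)$ fraction of the nonedges $vz$ have an end $v$ with $o(k)$ nonneighbors. If $A$ avoids $v$ and $z$, then Corollary~\ref{cor:delete}(ii) and \eqref{eq:basic} give
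\[
 \av_{x\in A}w(A+v-x)\ge w(A+v)\ge(1-o(1))w(A).
\]
Each set $A+v-x$ arises in at most $n-k$ ways, so
\[
 \PP(v,z\notin A)\le(1+o(1))\frac{n-k}k\,\PP(v\in A,\ z\notin A).
\]
Sum over these nonedges, and use \eqref{eq:split} and \eqref{eq:p01}. We obtain
\[
 \bar q_2\le\bigl(\kappa^2+2(1-\kappa)+o(1)\bigr)(1-\rho).
\]
This suffices, because $\kappa^2+2(1-\kappa)<2$ and $1-\sqrt{q_2}=(1/2+o(1))\bar q_2$.
\end{proof}

For the other two ranges, $k=o(n)$, and we choose a partition $V=K\cup L$ with $|K|=(\alpha+o(1))n$. A \emph{defect} is an edge meeting $L$ or a nonedge inside $K$. Let $D^+$ and $D^-$ count these two types, and suppose that $\Delta=(D^++D^-)/n^2=o(1)$. Then
\[
 \sqrt{q_2}=\sqrt{\tbinom{|K|}2\big/\tbinom n2}+\frac{D^+-D^-}{\alpha n^2}+o(\Delta),
\]
and the first term is at least $(|K|-k)/(n-k)$. To prove that eventually $\rho\le\sqrt{q_2}$, it is therefore enough to find a fixed $\eps>0$ with
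\begin{equation}\label{eq:target}
 (n-k)\rho\le|K|-k+\frac{(1-\eps)D^+-(1+\eps)D^-}{\alpha n}+o(\Delta n).
\end{equation}

\begin{proposition}[Sublinear orders]\label{prop:sublinear}
If a sequence is $\alpha$-close with $\alpha\ge1/2$, and if $k\to\infty$ and $k=o(n)$, then eventually $\rho\le\sqrt{q_2}$.
\end{proposition}

\begin{proof}
Discard $o(n)$ vertices from the approximate clique to obtain a set $K'$ such that the neighborhood of each of its vertices differs from $K'$ in $o(n)$ places. Put $N=|K'|=(\alpha+o(1))n$ and $a_x=d(x,K')/N$. For a small constant $\zeta>0$, let
\[
 K=\{x:a_x\ge1-\zeta\},\qquad L=V\setminus K .
\]
Then $K'\subseteq K$, $|K\setminus K'|=o(n)$, $|L|\le(1+o(1))N$, and $\Delta=o(1)$. The constants in $O(\cdot)$ below do not depend on $\zeta$.

\proofstep{Step 1: Regular sets.}
Call $X$ \emph{$\eta$-regular} if $|X\setminus K'|\le\eta k$ and $|\delta_x(X)-a_x|\le\eta$ for all $x\in X$. Let $X$ be $A$ or $B$. We claim that, for fixed $\eta>0$ and distinct $x,y$,
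\begin{equation}\label{eq:irregular}
 E[w(X);\ x,y\in X,\ X\text{ not $\eta$-regular}]=o(q_k/n^2).
\end{equation}
Greedy embedding of trees in $K'$ gives $q_k\ge(\alpha-o(1))^k$. So it suffices to bound the expectation, conditioned on $x,y\in X$, by $(\alpha-c')^k$ for some $c'=c'(\eta)>0$. Choose constants $\eta''\ll\eta'\ll\eta$, and call an edge \emph{outer} if it meets $V\setminus K'$. There are $o(n^2)$ outer edges.

If $X$ spans at least $\eta''k^2$ outer edges, then $X-x-y$ contains at least $(\eta''k^2/2)^j$ sequences of $j=\lfloor\eta''k/8\rfloor$ disjoint outer edges. The expected number of such sequences is $(o(k^2))^j$, so this event has probability $(o(1))^k$. If $X$ spans fewer outer edges but $|X\setminus K'|\ge\eta'k$, then the arithmetic--geometric mean inequality gives
\[
 w(X)\le k^2\prod_{v\in X}\delta_v(X)\le k^2(2\eta''/\eta')^{\eta'k}\le4^{-k}.
\]
Finally, $|X\setminus K'|<\eta'k$ has probability at most $(\alpha e^{\eta^2/2})^k$ when $\eta'$ is small. Given $X\setminus K'$, the remaining vertices of $X-x-y$ are sampled uniformly from $K'$. By Hoeffding's inequality, regularity then fails with probability $O(ke^{-\eta^2k})$. This proves \eqref{eq:irregular}.

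Let $\eta\to0$ so slowly that \eqref{eq:irregular} persists, and say simply \emph{regular}. Summing \eqref{eq:irregular} over the defects, or over the edges at $x$, gives
\begin{align}
 E[w(B);\ B\text{ is irregular and contains a defect}]&=o(\Delta q_k),\label{eq:R1}\\
 \PP(x\in A,\ A\text{ irregular})&=o(d(x)/n^2).\label{eq:R2}
\end{align}

\proofstep{Step 2: Upper bounds for the vertex marginals.}
Put $\pi_x=(N/k)\PP(x\in A)$. We show that
\begin{equation}\label{eq:marginal}
 \pi_x\le\exp\Bigl(\frac{2d(x,L)}{eN}\Bigr)+o(1),\qquad\pi_x=O(d(x)/n).
\end{equation}
Let $A\ni x$ be regular, and put $U=(A\cap K')-x$. The complement of $U$ has maximum degree $o(k)$. So $U$ is connected, and its nonzero Laplacian eigenvalues are $k-o(k)$.

Given a spanning tree of $A$, let $S$ be the vertex set of the component of $x$ after $U$ is deleted. Then $j=|S|=o(k)$, and $A'=A\setminus S$ is connected. By the matrix-tree theorem, the number of trees with a given $S$ is $\tau(S)\det(\mathcal L+\Lambda)$. Here $\mathcal L$ is the Laplacian of $A'$, and $\Lambda$ is diagonal, with entries $d(y,S)$ for $y\in U$ and $0$ elsewhere. Factor out $\mathcal L+tJ$ from $\mathcal L+tJ+\Lambda$ and let $t\to0$. This gives
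\[
 \det(\mathcal L+\Lambda)=\tau(A')\,\tr\Lambda\,\det(I+\Lambda'),
\]
where $\Lambda'$ is the compression of $\Lambda^{1/2}\mathcal L^+\Lambda^{1/2}$ to $(\Lambda^{1/2}\mathbf1)^\perp$, and $\mathcal L^+$ is the pseudoinverse. By Thomson's principle, $\langle f,\mathcal L^+f\rangle\le(1+o(1))|f|^2/k$ for vectors $f$ of sum zero supported on $U$. Hence $\tr\Lambda'\le(1+o(1))e(S,U)/k$. By regularity, the number of trees is at most
\begin{equation}\label{eq:polymer}
 \tau(S)\,\tau(A')\,e(S,U)\prod_{y\in S}e^{a_y+o(1)}.
\end{equation}

All but $o(n)$ vertices of $K'$ have $k-o(k)$ neighbors in $A'$. Add $j$ of them to $A'$. By \eqref{eq:ell}, each addition multiplies $\tau$ by at least $(e-o(1))k$. Each resulting $k$-set arises from at most $\binom kj$ sets $A'$. For fixed $S$, we therefore have
\[
 \sum_{A'}\tau(A')\le s_k(G)\bigl((e-o(1))N\bigr)^{-j}.
\]
Insert this and $e(S,U)\le jk\le2^{j-1}k$ in \eqref{eq:polymer}. With \eqref{eq:R2}, we get $\pi_x\le(1+o(1))T_x$, where
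\[
 T_x=\sum_{S\ni x,\ S-x\subseteq V\setminus K'}\tau(S)\prod_{y\in S-x}z_y,\qquad
 z_y=\frac{2e^{a_y-1+o(1)}}N\le\frac5n .
\]

Let $T_x^{(i)}$ be the contribution of the trees of height at most $i$, rooted at $x$. Then $T_x^{(0)}=1$ and
\[
 T_x^{(i+1)}\le\exp\Bigl(\sum_{y\sim x,\ y\notin K'}z_yT_y^{(i)}\Bigr).
\]
Suppose that all $T_y^{(i)}\le e^6$ and that $\sum_{y\notin K'}z_yT_y^{(i)}\le6$. Then $T_x^{(i+1)}\le e^6$ and $T_x^{(i+1)}=1+O(d(x)/n)$. Since $\sum_{y\notin K'}d(y)=o(n^2)$, the next sum is at most $5+o(1)\le6$. By induction, $T_x=1+O(d(x)/n)$. Consequently $\sum_{y\notin K'}|z_yT_y-2/(eN)|=o(1)$, and the recursion gives the first bound in \eqref{eq:marginal}. In particular, $\pi_x\le e^{2/e}+o(1)<3$.

For the second bound, the terms with $j\ge2$ contribute $O(T_x-1)=O(d(x)/n)$. For $S=\{x\}$, keep the factor $e(S,U)\le d(x,A')$, which does not decrease when $A'$ is extended. This term contributes $O(\EE\,d(x,A)/k)=O(\sum_{y\sim x}\pi_y/N)=O(d(x)/n)$. Irregular sets are covered by \eqref{eq:R2}.

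\proofstep{Step 3: A lower bound for the marginals.}
Let $x\in K$ and $v\ne x$. With $\PP$-probability $1-o(1)$, the set $A$ is regular and avoids $x$ and $v$. Then $\bar p(A+x)=o(1)$, and \eqref{eq:basic} gives
\[
 \sum_{y\in A\cap K'}w(A+x-y)\ge(1-o(1))k\,w(A+x)\ge(1-o(1))k\,g(\delta_x(A))w(A).
\]
Each set on the left arises in at most $N$ ways. Since all $\pi_y<3$, we also have $\EE\bar\delta_x(A)\le3\zeta+o(1)$. Using $g(\delta)\ge1-2\bar\delta$, we conclude that
\begin{equation}\label{eq:lower}
 \PP(x\in A,\ v\notin A)\ge(1-7\zeta)k/N .
\end{equation}

\proofstep{Step 4: An inequality for each set.}
For $u\notin A$, put $\sigma_u=\bar d(u,A\cap K)/k$ and $\sigma_u'=\bar d(u,A\cap L)/k$. With a suitable $o(1)$ term, define the nonnegative function
\[
 \varphi(A,u)=\begin{cases}1-\frac34\sigma_u+12\zeta\sigma_u',&u\in K,\\
 (1+o(1))e^{a_u-1}\delta_u(A),&u\in L.\end{cases}
\]
We claim that $\av_{u\in B}\theta_u\varphi(B-u,u)\ge1$ whenever $B$ is connected and is regular or has no defect. In the second case $B$ is a clique in $K$, and equality holds.

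Let $B$ be regular. Put $\Gamma=\sum_{u\in B}\bar\delta_u$, and let $t_u=\sigma_u+2\sigma_u'$ on $B\cap K$ and $t_u=0$ on $B\cap L$. Regularity gives $t_u\le3\zeta$, $|B\cap L|=o(k)$, and $\Gamma\ge\zeta|B\cap L|/2$. Hence
\[
 \sum_ut_u\ge\Gamma-|B\cap L|^2/k=(1-o(1))\Gamma .
\]
By \eqref{eq:basic}, $\sum\Pi_u\ge k+1-\Gamma$ and $\sum\Pi_ut_u\ge(1-4\zeta)\Gamma$. Therefore
\[
 \av_u\theta_u\,g(\delta_u)\bigl(1+(1+6\zeta)t_u\bigr)\ge1 .
\]
For $u\in L$, regularity gives $g(\delta_u)\le\varphi(B-u,u)$. For $u\in K$, the bound $g(\delta)\le1/(1+2\bar\delta)$ gives
\[
 g(\delta_u)\bigl(1+(1+6\zeta)t_u\bigr)\le1+\frac{12\zeta\sigma_u'-(1-6\zeta)\sigma_u}{1+2\bar\delta_u}\le\varphi(B-u,u).
\]
The claim follows. Multiply it by $w(B)$ and average. By \eqref{eq:R1}, $\rho\le\EE\varphi(A,u)+o(\Delta)$.

\proofstep{Step 5: Summing over the defects.}
By \eqref{eq:marginal}, $\EE|A\cap L|=O(kD^+/n^2)=o(\Delta n)$. Also $\bar d(v,K)\le2(1-a_v)N$ for $v\in L$. Hence Step~4, \eqref{eq:marginal}, and \eqref{eq:lower} give, for an absolute constant $C'$,
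\begin{multline*}
 (n-k)\rho\le|K|-k-\frac{3(1-7\zeta)D^-}{2N}\\
 +\frac1N\sum_{v\in L}\sum_{x\sim v}\bigl(e^{a_v-1}\pi_x+C'\zeta(1-a_v)\bigr)+o(\Delta n).
\end{multline*}
Each edge meeting $L$ occurs once or twice in the double sum, with bounded contribution. At most $4\Delta^{1/3}D^+$ of these edges have both ends on more than $\Delta^{1/3}n$ such edges. Every other one has an end on only $o(n)$ of them.

If that end is $v\in L$, then $a_v$ and $\pi_v$ are $o(1)$. The edge contributes at most $e^{2/e-1}+2C'\zeta+o(1)<0.9$ for small $\zeta$. If that end is $x\in K$, then $\pi_x\le1+o(1)$. Its other end $v\in L$ has $1-a_v>\zeta$, so the edge contributes at most
\[
 1-(1/2-C'\zeta)(1-a_v)+o(1)\le1-\zeta/4 .
\]
This proves \eqref{eq:target} with $\eps=\zeta/4$.
\end{proof}

\begin{proposition}[Fixed orders]\label{prop:fixed}
Fix $k\ge2$. If $\rho\to1$ along a sequence of noncomplete graphs, then eventually $\rho\le\sqrt{q_2}$.
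\end{proposition}

\begin{proof}
Constants here depend on $k$. Suppose that $B$ is noncomplete and contains a connected $k$-set. By Corollary~\ref{cor:delete}(i), $\av_vw(B-v)-w(B)$ is then bounded below by a positive constant. Such sets therefore have probability $o(q_k)$. If $\omega_j$ is the proportion of $j$-sets that are cliques, we obtain
\[
 \omega_{k+1}\ge(1-o(1))q_k\ge(1-o(1))\omega_k .
\]
The Kruskal--Katona theorem gives $\omega_{k+1}\le\omega_k^{1+1/k}$. Hence $\omega_k\to1$. It follows that $q_2,q_k\to1$ and, as $G$ is noncomplete, that $n\to\infty$.

Put $\zeta=1/(10k)$, $K=\{y:d(y)\ge(1-\zeta)n\}$, and $L=V\setminus K$. Then $|L|=o(n)$ and $\Delta=o(1)$. Condition the coupling of Section~\ref{sec:coupling} on $T\subseteq G$. Then $A=V(T)$ has law $\PP$, and the selected vertex $x$ satisfies
\[
 (n-k)\rho=\EE\,d(x,V\setminus A)\le|K|-k+\EE\bigl[|A\cap L|+d(x,L)-\bar d(x,K\setminus A)\bigr].
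\]
Since $q_k\to1$, every vertex $y$ has $\PP(x=y)\le(1+o(1))/n$ and $\PP(y\in A)=O(d(y)/n^2)$. Use the first bound on $K$ and the second on $L$. This gives
\[
 \EE\bigl[|A\cap L|+d(x,L)\bigr]\le e(K,L)/n+o(\Delta n).
\]

For $y\in K$ and $v\ne y$, embedding $T$ greedily in $K$ from its selected vertex gives $\PP(x=y,\ v\notin A)\ge3/(4n)$. By full support, the selected vertex is a leaf of $T$ with positive probability. So, for some $0<c'\le1$, the same embedding gives $\PP(x=y)\ge c'd(y,K)/n^2$ for $y\in L$. Such a vertex has at least $\zeta n/2$ nonneighbors in $K\setminus A$. Hence
\[
 \EE\,\bar d(x,K\setminus A)\ge\frac{3D^-}{2n}+\frac{c'\zeta\,e(K,L)}{2n}.
\]
As $e(K,L)\le D^+$, this proves \eqref{eq:target} with $\alpha=1$.
\end{proof}

\section{The Decay of Subtree Ratios}

We can now prove the principal theorem.

\begin{theorem}[Optimal decay of ratios]\label{thm:main}
There are absolute constants $k_0$ and $c_0\in[1/2,1)$ such that, for every simple graph $G$ of order $n$ and every $1\le k<n$,
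\[
 q_{k+1}(G)\le\max\bigl\{c_0,\sqrt{q_2(G)}\bigr\}\,q_k(G).
\]
If $k\ge k_0$, then
\[
 q_{k+1}(G)\le\max\bigl\{1/2,\sqrt{q_2(G)}\bigr\}\,q_k(G).
\]
\end{theorem}

\begin{proof}
If no $k_0$ exists, there are counterexamples to the second inequality with $k\to\infty$. Pass to a subsequence on which $\rho\to\alpha\in[1/2,1]$ and $k/n\to\kappa$. By Proposition~\ref{prop:structure}, it is $\alpha$-close. If $\kappa=0$, this contradicts Proposition~\ref{prop:sublinear}. Otherwise $\alpha=1$, and it contradicts Proposition~\ref{prop:linear}.

The first inequality is trivial for $k=1$ and for complete graphs. For each $2\le k<k_0$, Proposition~\ref{prop:fixed} provides $c_k<1$ such that $\rho>c_k$ implies $\rho\le\sqrt{q_2}$. Let $c_0$ be the largest of these constants and $1/2$.
\end{proof}

\begin{remark}[Sharpness]
A clique of order $N=\lfloor\sqrt p\,n\rfloor$ with $n-N$ isolated vertices has $q_2\to p$. For $p>0$ and every fixed $k$, it has $\rho=(N-k)/(n-k)\to\sqrt p$.

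For $0\le p\le1/4$, join two cliques of order $a\to\infty$ by a path through all remaining vertices, where $2a^2/n^2\to p$. Then $q_2\to p$ and $\lambda(G)=2(1-1/a)^{a-2}$, so $q_n/q_{n-1}\to1/2$. Thus the factor in \eqref{eq:large} is approached at every density.

Finally, let $n/8$ vertices be adjacent to all others, with no further edges. Then $q_2\to15/64<1/4$ and $q_3/q_2\to71/120>1/2$. Hence \eqref{eq:large} fails for $k=2$.
\end{remark}

\section{Stability of the Mean Subtree Order}

\begin{corollary}[A linear gap below the complete graph]\label{cor:mean}
Let $G$ have order $n\ge2$, and put $x=\max\{c_0,\sqrt{q_2(G)}\}$. Then
\[
 \mu(G)\le\frac{\sum_kk\,s_k(K_n)x^k}{\sum_ks_k(K_n)x^k}\le\mu(K_n)-c_*\bigl(1-q_2(G)\bigr),
\]
where $c_*>0$ is an absolute constant.
\end{corollary}

\begin{proof}
Weight $k$ proportionally to $s_k(K_n)x^k$, and let $\mu_x$ be the mean. By Theorem~\ref{thm:main}, $q_kx^{-k}$ is nonincreasing. Reweighting by a nonincreasing sequence cannot raise the mean \cite[Lem.~6.1]{CJLM}, so $\mu(G)\le\mu_x$.

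The derivative of $\mu_x$ with respect to $\log x$ is the variance of $k$. Cayley's formula gives
\[
 \frac1{e(j+1)}\le\frac{s_{n-j-1}(K_n)}{s_{n-j}(K_n)}\le\frac2{j+1}\qquad(0\le j\le n-2).
\]
For $1/2\le x\le1$, the values $n$ and $n-1$ therefore each have probability at least $e^{-5}$, and the variance is bounded below. Finally, $\mu_1=\mu(K_n)$ and $\log(1/x)\ge(1-c_0)(1-q_2)$.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} gives the optimal factor at every density for $k\ge k_0$, and for every $k$ when $q_2\ge c_0^2$. It does not give the optimal factor for the finitely many orders $3\le k<k_0$ at lower densities. In particular, we do not know whether one may take $k_0=3$.

\begin{thebibliography}{99}
\small
\bibitem{AK} R. Ahlswede and G. O. H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.
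\bibitem{BP} R. Burton and R. Pemantle, Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances, \emph{Ann. Probab.} 21 (1993), 1329--1371.
\bibitem{CJW} S. Cambie, J. Jooken, and S. Wagner, On the extrema of the mean subtree order of graphs, arXiv:2508.20593.
\bibitem{CM} B. Cameron and L. Mol, On the mean subtree order of graphs under edge addition, \emph{J. Graph Theory} 96 (2021), 403--413.
\bibitem{CJLM} J. Chen, X. Jin, Z. Li, and H. Ma, Subtree counts and the maximum mean subtree order, arXiv:2609.14355.
\bibitem{CGMV} A. J. Chin, G. Gordon, K. J. MacPhee, and C. Vincent, Subtrees of graphs, \emph{J. Graph Theory} 89 (2018), 413--438.
\bibitem{CFS} D. Coppersmith, U. Feige, and J. Shearer, Random walks on regular and irregular graphs, \emph{SIAM J. Discrete Math.} 9 (1996), 301--308.
\bibitem{GNPV} D. Gerbner, D. T. Nagy, B. Patk\'os, and M. Vizer, On the maximum number of copies of $H$ in graphs with given size and order, arXiv:1810.00817.
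\bibitem{HNT} J. Hladk\'y, A. Nachmias, and T. Tran, The local limit of the uniform spanning tree on dense graphs, \emph{J. Stat. Phys.} 173 (2018), 502--545.
\bibitem{LW} M. Luczak and P. Winkler, Building uniformly random subtrees, \emph{Random Structures Algorithms} 24 (2004), 420--443.
\bibitem{LPS} R. Lyons, R. Peled, and O. Schramm, Growth of the number of spanning trees of the Erd\H{o}s--R\'enyi giant component, \emph{Combin. Probab. Comput.} 17 (2008), 711--726.
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{RW} C. Reiher and S. Wagner, Maximum star densities, arXiv:1708.01822.
\bibitem{WW} S. Wagner and R. Wang, The distribution of subtrees in dense graphs and the roots of the subtree polynomial, arXiv:2605.03583.
\end{thebibliography}

\end{document}
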